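\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Restrictions of Arbitrary Ultrapower Embeddings after Nonstationary Support Iterations of Prikry Forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V[G]$ be obtained by a nonstationary support iteration of Prikry forcings below $\kappa$. We describe $j_W\res V$ for $\kappa$-complete ultrafilters $W\in V[G]$, assuming nothing about cardinal arithmetic or inner models. If $W$ is a normal measure, or if the singularized cardinals form a nowhere stationary set, then $j_W\res V$ is one ultrapower followed by an iteration of normal measures. From a supercompactness assumption we show that this form fails in general. However, if the forcing is defined from a ground model sequence of measures, then $j_W\res V$ is definable in $V$ for every $W$.
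\end{abstract}

\section*{Introduction}

Suppose that $V[G]$ is a generic extension and that $W\in V[G]$ is a countably complete ultrafilter, with ultrapower embedding $j_W\colon V[G]\to M[H]$. Gitik and Kaplan \cite{Rest,NS} raised two questions about $j_W\res V$:
\begin{enumerate}
\item Can it be obtained by iterating measures or extenders of $V$?
\item Is it a class of $V$?
\end{enumerate}
Core model theory settles the first when $V=K$ and no inner model has a Woodin cardinal \cite{Sch}. Hamkins' theorem \cite{Gap} settles the second for forcings with a gap below the critical point. Neither applies to an iteration of Prikry forcings over an arbitrary ground model.

The main theorem of \cite{NS} concerns the nonstationary support iteration which singularizes the measurables below $\kappa$. It states that if GCH holds up to $\kappa$ and $W$ is a normal measure on $\kappa$, then $j_W\res V$ is an iterated ultrapower by normal measures. Kaplan \cite{Kap} proved the analogue for the Magidor iteration, also for normal $W$ and under GCH. Certain normal measures in Easton support extensions are treated in \cite{Easton}. Two later papers go beyond normal measures. Benhamou and Goldberg \cite{BG} consider the Magidor iteration over a discrete set, and analyze $W$ when $W\cap V$ is a finite iteration of normal measures. Hayut and Poveda \cite{HP} describe all $\kappa$-complete ultrafilters on $\kappa$ after a related iteration, using the core model below $o(\kappa)=\kappa^{++}$.

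We work in ZFC and allow arbitrary ultrafilters. Let $\kappa$ be inaccessible, let $\Delta\subseteq\kappa$ be an unbounded set of measurables, and let $G$ be generic for a nonstationary support iteration $P$ of Prikry forcings on $\Delta$. The measure used at $\alpha\in\Delta$ is generated by a measure $U_\alpha\in V$, though the sequence $\cU=\langle U_\alpha:\alpha\in\Delta\rangle$ may depend on $G$. By an \emph{iteration by normal measures} we mean a linear iterated ultrapower with increasing critical points, in which each step uses a normal measure of the current model.

\begin{thm}\label{main}
Let $W\in V[G]$ be a $\kappa$-complete ultrafilter on any set.
\begin{enumerate}
\item If $W$ is a normal measure on $\kappa$, then $U=W\cap V$ belongs to $V$ and generates $W$, and $j_W\res V=k\circ j_U$ for an iteration $k$ by normal measures.
\item If $\Delta\cap\lambda$ is nonstationary for every inaccessible $\lambda\le\kappa$, then $j_W\res V=k\circ j_U$ for a $\kappa$-complete ultrafilter $U\in V$ and an iteration $k$ by normal measures.
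\item If a final segment of $\cU$ belongs to $V$, then $j_W\res V$ is the ultrapower embedding by an extender of $V$. In particular, it is definable in $V$.
\end{enumerate}
In (1) and (2), the iteration $k$ is described explicitly.
\end{thm}

Part (1) is the theorem of \cite{NS} without GCH. Part (2) includes the discrete Magidor iteration, and there it needs no hypothesis on $W\cap V$. Part (3) answers both questions positively whenever the forcing is defined from a fixed sequence of measures. Definability can fail if the measures are chosen generically \cite[Section 5.2]{Rest}. When $\Delta$ consists of all the measurables below $\kappa$, every countably complete ultrafilter of $V[G]$ is $\kappa$-complete, so the theorem applies to all of them.

One would like the conclusion of (2) to hold with no hypothesis on $\Delta$. This is false.

\begin{thm}\label{counter}
Assume that $\kappa$ is $\kappa^+$-supercompact, $2^\kappa=\kappa^+$, and $\Delta$ is the set of all measurables below $\kappa$. Then $V[G]$ has a $\kappa$-complete ultrafilter $W$ on $\kappa$ such that $j_W\res V$ is not of the form $k\circ j_U$, with $U\in V$ an ultrafilter and $k$ an iteration by normal measures.
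\end{thm}

The first question remains open when none of the three hypotheses of Theorem \ref{main} holds. In that case we prove only a local version of (2), Theorem \ref{local}.

Section 1 introduces the forcing and proves that it has the $\kappa$-approximation property. Section 2 determines the normal measures of the extension and proves a strong Prikry property. Section 3 builds iterations from hulls of $M$ and proves (1). Section 4 contains the proofs of (2) and (3), and Section 5 the proof of Theorem \ref{counter}.

\section{The Iteration}

We write $q\ge p$ when $q$ is stronger than $p$.

\begin{defn}
For $\alpha\in\Delta$, let $\dot U^*_\alpha$ be a $P_\alpha$-name for a normal measure on $\alpha$ (one exists by Theorem \ref{normal}), and let $\dot Q_\alpha$ name the Prikry forcing with it. A condition $p\in P_\gamma$ is a function on a set $\supp(p)\subseteq\Delta\cap\gamma$ which is nonstationary in every inaccessible $\lambda\le\gamma$. Each $p(\alpha)=\langle\dot t^p_\alpha,\dot A^p_\alpha\rangle$ is a $P_\alpha$-name, of rank below $\alpha+\omega$, for an element of $\dot Q_\alpha$. We call its components the \emph{stem} and the \emph{large set}.

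We let $q\ge p$ if $\supp(q)\supseteq\supp(p)$, $q\res\alpha\Vdash q(\alpha)\ge p(\alpha)$ for all $\alpha\in\supp(p)$, and $q\res\alpha\Vdash q(\alpha)\ge^*p(\alpha)$ for all but finitely many of them. If there are no exceptions, $q$ is a \emph{direct extension} of $p$, written $q\ge^*p$. Finally, $P=P_\kappa$.
\end{defn}

A direct extension may put arbitrary stems at new coordinates. We use the following standard facts \cite{BU,Git}, none of which depends on cardinal arithmetic. The forcing $P_\gamma$ factors as $P_\beta*(P_\gamma\setminus\beta)$, and we identify names for conditions of the quotient with tails $p\setminus\beta$. The quotient has the Prikry property, and its direct extension order is $\min(\Delta\setminus\beta)$-directed closed. If $\beta\notin\Delta$, then $|P_\beta|<\min(\Delta\setminus\beta)$.

For $D\subseteq P_\gamma$, let $D/G_\beta$ be the set of tails $r$ such that $s\cat r\in D$ for some $s\in G_\beta$. A $\le^*$-open set can be made $\le^*$-dense by adding the conditions which have no direct extension in it. Hence the lemmas below also apply to sets which are $\le^*$-dense only above a given condition.

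Fusion for nonstationary supports is due to Friedman and Magidor \cite{FM} and, for Prikry-type forcings, to Ben-Neria and Unger \cite{BU}.

\begin{lemma}[Fusion]\label{fusion}
Let $\lambda\le\kappa$ be inaccessible, $p\in P_\lambda$, and let $E_\xi\subseteq P_\lambda$ be $\le^*$-open for $\xi<\lambda$. Suppose that for every $\xi$, each $q\ge^*p$ has a direct extension in $E_\xi$ with the same restriction to $\xi+1$. Then some $p^*\ge^*p$ belongs to $E_\xi$ for club many $\xi$.
\end{lemma}

\begin{proof}
We build a $\le^*$-increasing sequence $\langle p_\eta:\eta<\lambda\rangle$ and a continuous increasing sequence $\langle\nu_\eta:\eta<\lambda\rangle$. Fix a club disjoint from the support of each condition as it appears, and choose $\nu_\eta$ in all the clubs fixed so far. At step $\eta$, let $q=p$ if $\eta=0$, and $q=p_\zeta$ if $\eta=\zeta+1$. At a limit, let $q\res\nu_\eta=\bigcup_{\zeta<\eta}p_\zeta\res(\nu_\zeta+1)$, leave $\nu_\eta$ out of the support, and use closure to bound the earlier conditions above $\nu_\eta$. Choose $p_\eta\ge^*q$ in $E_{\nu_\eta}$ with the same restriction to $\nu_\eta+1$. The supports avoid all the $\nu_\zeta$, so the limit steps produce conditions, and $p^*=\bigcup_\eta p_\eta\res(\nu_\eta+1)$ is as required.
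\end{proof}

Say that $q$ \emph{reduces} a $\le^*$-open set $E$ \emph{at $\beta$} if every $s\ge q\res\beta$ has a direct extension $s'\in P_\beta$ with $s'\cat(q\setminus\beta)\in E$. Direct extensions of $q$ inherit this property.

\begin{lemma}\label{reduce}
Let $\beta\notin\Delta$. Given fewer than $\min(\Delta\setminus\beta)$ many $\le^*$-dense open sets, every $q$ has a direct extension with the same restriction to $\beta$ which reduces all of them at $\beta$.
\end{lemma}

\begin{proof}
Go through all pairs $(s,E)$, using closure at limits. If $u$ is the current tail, choose $s'\cat u'\ge^*s\cat u$ in $E$. The next tail is the name which agrees with $u'$ if $s'\in G_\beta$, and with $u$ otherwise.
\end{proof}

Say that $q$ \emph{settles} an open set $D$ \emph{at $\beta$} if $\{s\in P_\beta:s\cat(q\setminus\beta)\in D\}$ is dense above $q\res\beta$. It then settles $D$ at every larger ordinal. For regular $\gamma$, the next lemma and its proof are essentially in \cite[Section 2]{Fresh}.

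\begin{lemma}\label{settle}
Let $\gamma\le\kappa$ be a limit point of $\Delta$. Let $\delta<\gamma$, with $\delta>\cf(\gamma)$ if $\gamma$ is singular. Let $D\subseteq P_\gamma$ be dense open above $p$. There is $q\ge^*p$ with $q\res\delta=p\res\delta$ such that, for densely many $s\ge p\res\delta$, the condition $s\cat(q\setminus\delta)$ settles $D$ at some $\beta\in[\delta,\gamma)$. If $\gamma$ is regular, $q$ itself settles $D$ at some $\beta<\gamma$.
\end{lemma}

\begin{proof}
For $\alpha\in[\delta,\gamma)$, let $\varphi_\alpha$ say, in $V[G_\alpha]$, that some direct extension of $p\setminus\alpha$ settles $D/G_\alpha$ at some $\beta\in[\alpha,\gamma)$. It suffices to show that $p\res\delta\Vdash\varphi_\delta$. The last assertion then follows because $|P_\delta|<\gamma$.

Define $p'\ge^*p$, with the same support and the same restriction to $\delta$, as follows. For $\alpha\in\supp(p)\setminus\delta$, let $p'(\alpha)$ decide $\varphi_{\alpha+1}$ and, if the decision is positive, force a specific ordinal $\beta$ to be a witness. This is possible because either $\gamma$ is inaccessible and $|Q_\alpha|<\gamma$, or $\cf(\gamma)<\alpha$.

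Let $p'\in G_\gamma$. A member of $G_\gamma\cap D$ extending $p'$ is a direct extension of $p$ from some point on, so some $\varphi_\alpha$ holds. Take the least such $\alpha$ and suppose that $\alpha>\delta$. If $\alpha=\alpha'+1$ with $\alpha'\in\supp(p)$, then $p'(\alpha')$ forces $\varphi_\alpha$ with a fixed $\beta$. Followed by a name for a witnessing tail, it witnesses $\varphi_{\alpha'}$. In the other cases, choose $s\ge p\res\alpha$ in $G_\alpha$ which forces that $\dot r$ and $\beta$ witness $\varphi_\alpha$. There is $\alpha'\in[\delta,\alpha)$ such that $s$ is a direct extension of $p$ on $[\alpha',\alpha)$, and then $(s\setminus\alpha')\cat\dot r$ witnesses $\varphi_{\alpha'}$. Both cases contradict minimality.
\end{proof}

\begin{corollary}\label{cover}
Let $\lambda\le\kappa$ be inaccessible and let $f\colon\lambda\to V$ belong to $V[G_\lambda]$. There is $\langle\sigma_\xi:\xi<\lambda\rangle\in V$, with $|\sigma_\xi|<\lambda$, such that $f[\xi+1]\subseteq\sigma_\xi$ for all $\xi$ in a club of $V$. Hence $\lambda$ stays regular, and every subset of $V$ of size less than $\lambda$ is covered by such a set in $V$.
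\end{corollary}

\begin{proof}
We may assume that $\Delta\cap\lambda$ is unbounded. Apply Lemma \ref{settle}, with $\delta=\xi+1$, successively to the sets deciding $\dot f(\eta)$ for $\eta\le\xi$. By closure we obtain a direct extension, unchanged below $\xi+1$, which confines $\dot f[\xi+1]$ to a set of size less than $\lambda$. Now use fusion.
\end{proof}

Gitik and Kaplan \cite{Rest,Fresh} showed under GCH that $P$ adds no fresh subsets of $\kappa$. We need the following stronger statement. The claim in its proof adapts Mitchell's version \cite{Mit} of an argument of Hamkins.

\begin{thm}\label{approx}
Let $\lambda\le\kappa$ be inaccessible, and let $A\in V[G_\lambda]$ be a subset of $V$ such that $A\cap\sigma\in V$ for every $\sigma\in V$ of size less than $\lambda$. Then $A\in V$.
\end{thm}

\begin{proof}
Take a name $\dot A$ for which the weakest condition forces the hypothesis. We first show that $A\in V[G_\beta]$ for some $\beta<\lambda$, and for this we may assume that $\Delta\cap\lambda$ is unbounded. In $V[G_{\beta+1}]$, call a tail \emph{rigid} if no two of its direct extensions decide a statement $x\in\dot A$ in opposite ways.

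\begin{claim}
If $\beta\ge\min\Delta$, the rigid tails are $\le^*$-dense.
\end{claim}

\begin{proof}
Suppose that $s\in P_{\beta+1}$ forces that $\dot r_0$ has no rigid direct extension. List the extensions of $s$ as $\langle s_i:i<\delta\rangle$, where $\delta\le|P_{\beta+1}|$. We build names $\dot r_i$, $i\le\delta$, forced by $s$ to be $\le^*$-increasing. Given $\dot r_i$, find $x_i\in V$, names $\dot r^0,\dot r^1$, and an extension of $s_i$ which forces that $\dot r^0,\dot r^1$ are direct extensions of $\dot r_i$ deciding $x_i\in\dot A$ in opposite ways. Let $s_i^0,s_i^1$ be incompatible extensions of this condition which determine the two decisions in the same way. Let $\dot r_{i+1}$ be $\dot r^\varepsilon$ above $s_i^\varepsilon$, and $\dot r_i$ elsewhere.

Some $s_i\cat\dot r\ge s\cat\dot r_\delta$ decides the value of $\dot A\cap\{x_l:l<\delta\}$. But its extensions $s_i^0\cat\dot r$ and $s_i^1\cat\dot r$ disagree about $x_i$.
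\end{proof}

By fusion, fix $q\in G_\lambda$ and a club $C\in V$ such that $q\setminus(\beta+1)$ is rigid for $\beta\in C$. Let $A_\beta\in V[G_{\beta+1}]$ consist of those $x$ which some direct extension of $q\setminus(\beta+1)$ forces into $\dot A$. Suppose that $A\ne A_\beta$ for all $\beta\in C$, and choose $x_\beta\in A\mathbin{\triangle}A_\beta$. By Corollary \ref{cover}, there is a continuous increasing sequence $\langle\Sigma_\xi:\xi<\lambda\rangle\in V$ such that, for club many $\xi$, $|\Sigma_\xi|\le\xi$ and $\{x_\beta:\beta\in C\cap\xi\}\subseteq\Sigma_\xi$. By fusion again, there is $q'\ge q$ in $G_\lambda$ such that, for club many $\xi$, the tail $q'\setminus(\xi+1)$ decides $\dot A\cap\Sigma_\xi$ over $V[G_{\xi+1}]$.

Choose a limit point $\xi$ of all these clubs, of cofinality $\omega$, such that $q'$ is a direct extension of $q$ above $\xi$. Since $\xi\notin\Delta$ and $A\cap\Sigma_\xi\in V$, there is $r\ge q'\res\xi$ in $G_\xi$ such that $r\cat(q'\setminus\xi)$ decides $\dot A\cap\Sigma_\xi$. This condition is a direct extension of $q$ above some $\beta\in C\cap\xi$. By rigidity, $x_\beta\in A$ if and only if $x_\beta\in A_\beta$, a contradiction.

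Thus $A$ has a $P_\beta$-name $\dot B$ for some $\beta<\lambda$. For each $s\in P_\beta$ which leaves some statement $x\in\dot B$ undecided, choose such an $x_s$. The set $\sigma$ of these $x_s$ has size less than $\lambda$, so some $s\in G_\beta$ decides $\dot B\cap\sigma$. This $s$ must decide every statement $x\in\dot B$, and so $A\in V$.
\end{proof}

\begin{corollary}\label{trace}
Let $\lambda\le\kappa$ be inaccessible. If $W\in V[G_\lambda]$ is a $\lambda$-complete ultrafilter on a set of $V$, then $W\cap V\in V$.
\end{corollary}

\begin{proof}
If $\sigma\in V$ is a family of fewer than $\lambda$ subsets of the underlying set, there is a point $x$ with $W\cap\sigma=\{B\in\sigma:x\in B\}$.
\end{proof}

In particular, if $\Delta$ contains all the measurables below $\kappa$, then no $\lambda<\kappa$ is measurable in $V[G]$. Indeed, such a $\lambda$ would lie outside $\Delta$, so its measure would belong to $V[G_\lambda]$ and would restrict to a measure of $V$.

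\section{Normal Measures and the Strong Prikry Property}

We first determine the normal measures of the extension. Under GCH, the correspondence below is established in \cite[Section 2]{NS}.

\begin{thm}\label{normal}
Let $\lambda\le\kappa$ be inaccessible. Every normal measure $U\in V$ on $\lambda$ with $\Delta\cap\lambda\notin U$ generates a normal measure in $V[G_\lambda]$. Every normal measure on $\lambda$ in $V[G_\lambda]$ arises in this way.
\end{thm}

\begin{proof}
Fix $U$. If $s_\nu\in P_\nu$ for $U$-most $\nu$, then $r=[\nu\mapsto s_\nu]_U$ belongs to $P_\lambda$, and $r\res\nu=s_\nu$ for $U$-most $\nu$. If the $s_\nu$ extend, or directly extend, the conditions $p\res\nu$, then $r$ is related to $p$ in the same way.

Let $\dot f$ name a regressive function on $\lambda$, and let $p\in P_\lambda$. By fusion we may assume that, for club many $\nu$, $p\res(\nu+1)$ forces that $p\setminus(\nu+1)$ decides $\dot f(\nu)$. For such $\nu\notin\Delta$, choose $s_\nu\ge p\res\nu$ so that $s_\nu\cat(p\setminus\nu)$ decides $\dot f(\nu)$. The resulting $r\ge p$ decides $\dot f(\nu)$ for $U$-most $\nu$. By normality, it forces $\dot f$ to be constant on a member of $U$. So $U$ generates a normal measure.

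Conversely, let $W$ be a normal measure on $\lambda$ in $V[G_\lambda]$. By Corollary \ref{trace}, $U=W\cap V$ is a normal measure of $V$. The members of $\Delta\cap\lambda$ have become singular, so $\Delta\cap\lambda\notin U$. The ultrafilter generated by $U$ is contained in $W$, and hence equals $W$.
\end{proof}

\begin{lemma}\label{most}
Let $U$ be as above, and let $E_\nu\subseteq P_\lambda$, $\nu<\lambda$, be $\le^*$-dense open above $p$. Then some $r\ge^*p$ belongs to $E_\nu$ for $U$-most $\nu$.
\end{lemma}

\begin{proof}
By Lemmas \ref{fusion} and \ref{reduce}, we may assume that $p$ reduces $E_\nu$ at $\nu+1$ for club many $\nu$. For such $\nu\notin\Delta$, choose $s_\nu\ge^*p\res\nu$ with $s_\nu\cat(p\setminus\nu)\in E_\nu$. Take $r=[\nu\mapsto s_\nu]_U$.
\end{proof}

Let $\dot U_\alpha$ name the ground model measure $\dot U^*_\alpha\cap V$. Call $p$ \emph{prepared at} $\alpha\in\supp(p)$ if there are $U\in V$ and $A\in U$ such that $p\res\alpha$ forces $\dot U_\alpha=U$ and $\dot A^p_\alpha=A$. For $\nu\in A$, the \emph{one-step extension} $p\cat(\alpha,\nu)$ is obtained by replacing $p(\alpha)$ with $\langle\dot t^p_\alpha\cat\nu,A\setminus(\nu+1)\rangle$.

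If $\alpha\in\supp(p)$ and $p\res\alpha$ decides $\dot U_\alpha$, then $p$ has a direct extension prepared at $\alpha$. To see this, apply Lemma \ref{most} to the sets of conditions deciding $\nu\in\dot A^p_\alpha$.

\begin{lemma}\label{amalg}
Let $p$ be prepared at $\alpha$, and let $E$ be $\le^*$-open and $\le^*$-dense above each one-step extension of $p$ at $\alpha$. Then some $q\ge^*p$ is prepared at $\alpha$ and has all its one-step extensions at $\alpha$ in $E$.
\end{lemma}

\begin{proof}
Let $U,A$ witness that $p$ is prepared. For $\nu\in A$, let $E_\nu$ be the set of $r\in P_\alpha$ for which there is a tail $u$ with $p\cat(\alpha,\nu)\le^*r\cat u\in E$. This set is $\le^*$-dense open above $p\res\alpha$. By Lemma \ref{most}, some $r\ge^*p\res\alpha$ belongs to $E_\nu$ for all $\nu$ in a set $B\in U$. Fix witnesses $u_\nu$.

Define a direct extension of $p$ as follows. Below $\alpha$ it is $r$. At $\alpha$, its large set is the intersection of $B$ with the diagonal intersection of the large sets of the $u_\nu(\alpha)$. Above $\alpha$ it is the name for $u_\nu\setminus(\alpha+1)$, where $\nu$ is the first Prikry point of $\alpha$ after $\dot t^p_\alpha$. The support above $\alpha$ is a union of $\alpha$ many supports, and so is legitimate. Let $q$ be a further direct extension which is prepared at $\alpha$. Then $q\cat(\alpha,\nu)\ge^*r\cat u_\nu$ for every $\nu$ in its large set.
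\end{proof}

For a dense open $D\subseteq P_\gamma$, put $D^0=D$. For $\zeta>0$, let $D^\zeta$ consist of the direct extensions of conditions which are prepared at some $\alpha$ and have all their one-step extensions at $\alpha$ in $\bigcup_{\zeta'<\zeta}D^{\zeta'}$. Let $D^*=\bigcup_\zeta D^\zeta$. The \emph{rank} of $q\in D^*$ is the least $\zeta$ with $q\in D^\zeta$.

\begin{thm}\label{strong}
$D^*$ is $\le^*$-dense open.
\end{thm}

\begin{proof}
Call $\cW\subseteq P_\gamma$ \emph{stable} if it is $\le^*$-open, contains every condition above which it is $\le^*$-dense, and contains every condition prepared at some $\alpha$ whose one-step extensions at $\alpha$ all lie in $\cW$.

The set of conditions above which $D^*$ is $\le^*$-dense is stable. For the last clause, given a direct extension of the prepared condition, prepare it again and apply Lemma \ref{amalg}. This set includes $D$. So it suffices to prove the following by induction on $\gamma$: \emph{if a stable $\cW$ includes a set $D$ which is dense open above $p$, then $p\in\cW$.} By stability, it is enough to find a direct extension of each such $p$ in $\cW$.

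For $\beta<\gamma$ and $q\in P_\gamma$, the set $\{s\in P_\beta:s\cat(q\setminus\beta)\in\cW\}$ is stable. The induction hypothesis therefore gives:
\begin{quote}
$(\dagger)$ If $s\cat(q\setminus\beta)\in\cW$ for all $s$ in a set which is dense open above $q\res\beta$, then $q\in\cW$.
\end{quote}
If $\gamma$ is a limit point of $\Delta$, take $\delta$ and $q$ as in Lemma \ref{settle}. Applying $(\dagger)$ at the various $\beta$, and then at $\delta$, gives $q\in\cW$.

The only other nontrivial case is $\gamma=\alpha+1$ with $\alpha\in\Delta$. We use the strong Prikry property of $Q_\alpha$ \cite{Git}. After a direct extension, $\alpha\in\supp(p)$ and there is a name $\dot n$ such that $p\res\alpha$ forces all the $\dot n$-step extensions of $p(\alpha)$ into $D/G_\alpha$. By $(\dagger)$, we may assume that $p\res\alpha$ decides both $\dot U_\alpha$ and $\dot n=n$. We show by induction on $n$ that all such $p$ lie in $\cW$. For $n=0$, use $(\dagger)$. For $n>0$, every direct extension of $p$ has a further direct extension prepared at $\alpha$. Its one-step extensions lie in $\cW$ by the case $n-1$, so $p\in\cW$ by stability.
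\end{proof}

\section{The Restriction of a Normal Ultrapower}

In this section we prove part (1) of Theorem \ref{main}, in the more precise form of Theorem \ref{normaliter}. The iteration will be read off from a chain of hulls of $M$. For the related view of Prikry generics through Boolean ultrapowers, see \cite{FH}.

Let $\langle N_\xi,i_{\zeta\xi}\rangle$ be an iteration by normal measures with critical points $\mu_\xi$. The \emph{thread} of $\mu\in N_\xi$ is $\{\mu_\zeta:\zeta<\xi,\ i_{\zeta\xi}(\mu_\zeta)=\mu\}$. Following \cite{BG}, we call the iteration \emph{complete along} $S\in N_0$ if each $\mu_\xi$ is the least member of $i_{0\xi}(S)$ with a finite thread, and the iteration stops when there is no such member.

\begin{thm}\label{normaliter}
Let $W\in V[G]$ be a normal measure on $\kappa$ and $U=W\cap V$. Then $j_W\res V=k\circ j_U$, where $k$ is an iteration by normal measures which is complete along $j_U(\Delta)\setminus\kappa$. For $\alpha\in j_W(\Delta)\setminus\kappa$, the thread of $\alpha$ is a cofinite subset of its Prikry sequence. The measures used along this thread are the preimages of $j_W(\cU)(\alpha)$.
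\end{thm}

We work in a more general setting, which will be kept in Section 4. Fix an elementary embedding $j\colon V[G]\to M[H]$, definable in $V[G]$, with critical point $\kappa$, such that $M[H]$ is closed under $\kappa$-sequences. Theorem \ref{approx} gives $V_{\kappa+1}^M=V_{\kappa+1}$. So $j(P)_\kappa=P$ and $H\cap P=G$. Also $\kappa\notin j(\Delta)$, since $\kappa$ is regular in $V[G]$. For $\alpha\in j(\Delta)$, let $c_\alpha$ be the Prikry sequence added by $H$, and let $U_\alpha=j(\cU)(\alpha)\in M$.

For $b\in M$, put
$$X_b=\{j(f)(b):f\in V\}\prec M.$$
By Corollary \ref{trace}, the $V$-ultrafilter $W_b$ derived from $j$ and $b$ belongs to $V$. The transitive collapse of $X_b$ is $\Ult(V,W_b)$. If $\kappa\in X_b$, then $V_{\kappa+1}\subseteq X_b$, and in particular $P\subseteq X_b$. For $X=X_b$ and a set $Z\subseteq M$, let
$$X(Z)=\{f(s):f\in X,\ s\in Z^{<\omega}\}\prec M.$$
Thus, for an ordinal $\eta$, $X(\eta)$ is generated by $X$ and the ordinals below $\eta$.

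\begin{defn}
A \emph{Prikry pair} is a pair $(\alpha,\nu)$ with $\alpha\in j(\Delta)\setminus\kappa$ and $\nu\in c_\alpha$. For $q\in H$, let $\Gamma(q)$ be the set of Prikry pairs $(\alpha,\nu)$ such that $\alpha\in\supp(q)$ and $\nu$ is not in the stem $(\dot t^q_\alpha)^H$.

A \emph{test} is a sequence $\langle\dot A_\alpha:\alpha\in j(\Delta)\rangle\in M$, where $\dot A_\alpha$ is a $j(P)_\alpha$-name for a member of $\dot U^*_\alpha$. A pair $(\alpha,\nu)$ \emph{passes} it if $\nu\in\dot A_\alpha^H$. A Prikry pair is \emph{$X$-typical} if it passes every test in $X$.
\end{defn}

By Corollary \ref{cover}, applied to representing functions, any countable subset of $X$ is covered by a member of $X$ of size less than $\kappa$. So countably many tests in $X$ are refined, at all $\alpha>\kappa$, by a single test in $X$. It follows that, for each $\alpha\in j(\Delta)\setminus\kappa$, all but finitely many Prikry pairs $(\alpha,\nu)$ are $X$-typical.

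\begin{lemma}\label{typical}
Let $(\alpha,\nu)$ be $X$-typical. Then $\nu\in A$ for all $A\in U_\alpha\cap X(\nu)$. If $U_\alpha\in X(\alpha)$, then $U_\alpha\in X(\nu)$.
\end{lemma}

\begin{proof}
Given a function $g\in X$, consider the test whose entry at $\beta$ names the set of $x<\beta$ such that
\begin{itemize}
\item $x\in g(s)$ whenever $s\in x^{<\omega}$ and $g(s)\in\dot U_\beta$;
\item if $\dot U_\beta\in g[\beta^{<\omega}]$, then $\dot U_\beta\in g[x^{<\omega}]$.
\end{itemize}
This set is large by normality, and the test belongs to $X$.
\end{proof}

Let $\Gamma$ be a set of $X$-typical pairs. Define a set of ordinals $I$ by recursion:
$$\nu\in I\iff\text{for some }\alpha,\ (\alpha,\nu)\in\Gamma\text{ and }U_\alpha\in X(I\cap\nu).$$
Put $Y(X,\Gamma)=X(I)$. If $\alpha$ witnesses $\nu\in I$, Lemma \ref{typical} shows that $\alpha$ is the least ordinal of $X(\nu)$ above $\nu$, so $\alpha$ is unique. The same lemma shows that $\nu$ is inaccessible in $M$ and that $\nu\notin j(\Delta)$.

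\begin{lemma}\label{hull}
Let $Y=Y(X,\Gamma)$, and let $\pi\colon N\to Y$ be the inverse of the transitive collapse.
\begin{enumerate}
\item $Y\cap X(\eta)=X(I\cap\eta)$ for every ordinal $\eta$.
\item If $(\alpha,\nu)\in\Gamma$ and $U_\alpha\in Y$, then $\alpha$ witnesses $\nu\in I$.
\item The collapses of the hulls $X(I\cap\eta)$ form an iteration by normal measures from $\Ult(V,W_b)$ to $N$. Its critical points are the ordinals $\pi^{-1}(\nu)$, $\nu\in I$. The step at $\nu$ uses the preimage of $U_\alpha$, where $\alpha$ witnesses $\nu\in I$.
\item Suppose that $S\in X$, that $\Gamma$ has pairs only at coordinates in $S$, and that it contains all but finitely many Prikry pairs at each $\alpha\in S$. Suppose also that $U_\alpha\in Y$ for all $\alpha\in Y\cap S$. Then the iteration is complete along the preimage of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $y\in Y\cap X(\eta)$ and $y\notin X(I\cap\eta)$. Let $\nu\in I$, with witness $\alpha$, be least such that $y\in X(I\cap(\nu+1))$. Then $\nu\ge\eta$. Write $y=f(\nu)=g(s)$, where $f\in X(I\cap\nu)$, $g\in X$ and $s\in\nu^{<\omega}$. The set $\{x<\alpha:f(x)\in g[x^{<\omega}]\}$ belongs to $X(\nu)$ and contains $\nu$, so it belongs to $U_\alpha$. By normality and elementarity, $f$ is constant on a member of $U_\alpha\cap X(I\cap\nu)$. That set contains $\nu$. Hence $y\in X(I\cap\nu)$, contradicting the choice of $\nu$.

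(2) First we show that $U_\alpha\in X(\alpha)$. This is clear if $I\subseteq\alpha$. Otherwise let $\rho=\min(I\setminus\alpha)$. Then $\rho$ is inaccessible and $\rho\ne\alpha$, so $U_\alpha\in V_\rho^M\subseteq X(\rho)$. By (1), $U_\alpha\in X(I\cap\rho)\subseteq X(\alpha)$. Now Lemma \ref{typical} gives $U_\alpha\in X(\nu)$, and (1) gives $U_\alpha\in X(I\cap\nu)$.

(3) The members of $X(I\cap(\nu+1))$ are the values $f(\nu)$ with $f\in X(I\cap\nu)$. A subset of $\alpha$ in $X(I\cap\nu)$ contains $\nu$ exactly when it belongs to $U_\alpha$. So this step is the ultrapower by the preimage of $U_\alpha$. Unions of hulls give direct limits. The critical point is the order type of $X(I\cap\nu)\cap\alpha=X(I\cap\nu)\cap\nu$, and by (1) this is $\pi^{-1}(\nu)$.

(4) At step $\nu$, the thread of $\alpha$ is finite because $c_\alpha\cap\nu$ is finite. Any $\alpha'<\alpha$ in $X(I\cap\nu)\cap S$ lies below $\nu$, so by (2) its thread is already infinite. At the end, (2) shows that every member of $Y\cap S$ has an infinite thread.
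\end{proof}

\begin{lemma}\label{capture}
Let $j[V]\subseteq Y\prec M$, let $D\in Y$ be dense open in $j(P)$, and let $q\in Y\cap H\cap D^*$. Suppose that $\nu\in Y$ whenever $(\alpha,\nu)\in\Gamma(q)$ and $U_\alpha\in Y$. Then $Y\cap H\cap D$ contains a condition whose support is contained in $\supp(q)$.
\end{lemma}

\begin{proof}
We use induction on the rank of $q$. If it is positive, elementarity gives $\alpha\in Y$ and $p\le^*q$ in $Y$, prepared at $\alpha$, whose one-step extensions at $\alpha$ have smaller rank. Since $p\in H$ decides $\dot U_\alpha$, we have $U_\alpha\in Y$. Let $\nu$ be the first point of $c_\alpha$ after the stem of $p$. Either $\nu<\alpha<\kappa$ or $(\alpha,\nu)\in\Gamma(q)$, so $\nu\in Y$. Thus $p\cat(\alpha,\nu)\in Y\cap H$. Since $\Gamma(p\cat(\alpha,\nu))\subseteq\Gamma(q)$, the induction hypothesis applies.
\end{proof}

\begin{corollary}\label{criterion}
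Let $j=j_W$, and let $X=X_b$ contain $\kappa$ and $[\id]_W$. Suppose that every $\le^*$-dense open $E\subseteq j(P)$ in $X$ contains some $q\in X\cap H$ such that all pairs in $\Gamma(q)$ are $X$-typical. Then $j\res V=k\circ j_{W_b}$, where $k$ is an iteration by normal measures, complete along $j_{W_b}(\Delta)\setminus\kappa$. The thread of $\alpha\in j(\Delta)\setminus\kappa$ consists of those $\nu$ for which $(\alpha,\nu)$ is $X$-typical, and it uses the preimages of $U_\alpha$.
\end{corollary}

\begin{proof}
Let $\Gamma$ consist of all $X$-typical pairs, and let $Y=Y(X,\Gamma)$. Since $[\id]_W\in X$, each $y\in M$ is $\tau^H$ for a name $\tau\in X$ for a member of $M$. Let $D$ be the set of conditions deciding $\tau$. Apply the hypothesis to $D^*$, which is $\le^*$-dense open by Theorem \ref{strong}. By Lemmas \ref{hull}(2) and \ref{capture}, some condition in $Y\cap H$ decides $\tau$. So $y\in Y$. Hence $Y=M$, and Lemma \ref{hull} gives the conclusion.
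\end{proof}

\begin{proof}[Proof of Theorem \ref{normaliter}]
We verify the hypothesis of Corollary \ref{criterion} for $X=X_\kappa$. Let $E=j(f)(\kappa)$, where each $f(\xi)$ is $\le^*$-dense open. By Lemmas \ref{fusion} and \ref{reduce}, some $p\in G$ reduces $f(\xi)$ at $\xi+1$ for club many $\xi$. Thus $j(p)$ reduces $E$ at $\kappa+1$. Since $j(P)_{\kappa+1}=P$, there is $r\ge p$ in $G$ such that $q=r\cat(j(p)\setminus\kappa)\in E$. Then $q\in X\cap H$ and $\Gamma(q)=\Gamma(j(p))$.

Let $j(g)(\kappa)$ be a test. By fusion there is $p'\ge p$ in $G$ such that, for club many $\xi$, the large sets of $p'$ on $\supp(p)\setminus(\xi+1)$ are forced to be contained in the corresponding entries of $g(\xi)$. The finitely many coordinates at which $j(p')$ is not a direct extension of $j(p)$ lie below $\kappa$. Since $j(p')\in H$, every pair in $\Gamma(j(p))$ passes the test.
\end{proof}

Together with Theorem \ref{normal}, this proves part (1) of Theorem \ref{main}.

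\section{Arbitrary Ultrafilters}

We now prove parts (2) and (3) of Theorem \ref{main}. If $W$ is $\kappa^+$-complete, the L\'evy--Solovay theorem gives $j_W\res V=j_{W\cap V}$ and there is nothing to prove. So we keep the embedding $j$ of Section 3, with critical point $\kappa$.

In general $\Gamma(q)$ contains pairs which are not $X$-typical. Adding them to $X$ creates new tests, and with them new exceptions. The next lemma shows that this process stops.

\begin{lemma}\label{finite}
Let $X=X_b$ and $q\in X\cap H$. There are a finite $T\subseteq\Gamma(q)$ and a condition $q'\in X_{\langle b,T\rangle}\cap H$, with the same support as $q$, such that $\Gamma(q')=\Gamma(q)\setminus T$ and all pairs in $\Gamma(q')$ are $X_{\langle b,T\rangle}$-typical.
\end{lemma}

\begin{proof}
Let $F\in X$ be a function assigning a test to each finite set of pairs of ordinals below $j(\kappa)$. Call a finite $t\subseteq\Gamma(q)$ \emph{$F$-closed} if it is an initial segment of $\Gamma(q)$ at each coordinate, and every pair in $\Gamma(q)\setminus t$ passes $F(t')$ for every $t'\subseteq t$.

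An $F$-closed set exists, by the following density argument in $M$. Let $r\ge q$. Take the largest $\alpha\in\supp(q)$ at which $r$ is not a direct extension of $q$, and extend $r\res\alpha$ to decide $\dot t^r_\alpha\setminus\dot t^q_\alpha$. Repeat this below $\alpha$. The coordinates decrease, so we reach a condition which determines the finite set $t$ of pairs that it adds to the stems of $q$ above $\kappa$. Shrink its large sets into all the tests $F(t')$, $t'\subseteq t$. The result forces that $t$ is $F$-closed.

The intersection of two $F$-closed sets is $F$-closed, so there is a least one, $t_F$. If $F'$ refines $F$ pointwise above $\kappa$, then $t_F\subseteq t_{F'}$. Any countably many such functions in $X$ have a common refinement in $X$. Hence $T=\bigcup_{F\in X}t_F$ is finite, and every $F\in X$ has a refinement $F'\in X$ with $t_{F'}=T$. So all pairs in $\Gamma(q)\setminus T$ pass $F(T)$. Every test in $X_{\langle b,T\rangle}$ has this form. Finally, let $q'$ be obtained from $q$ by appending the points of $T$ to the stems, wherever this gives an extension.
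\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The hypothesis implies that some $p\in G$ has support $\Delta$. Apply Lemma \ref{finite} to $j(p)$ and $\langle\kappa,[\id]_W\rangle$. We obtain $X=X_b$ containing $\kappa$ and $[\id]_W$, and $q\in X\cap H$ with support $j(\Delta)$, such that all pairs in $\Gamma(q)$ are $X$-typical.

Let $E\in X$ be $\le^*$-dense open. For densely many $r\in P$ there is a tail $u$ with $r\cat(q\setminus\kappa)\le^*r\cat u\in E$. Choose such an $r\in G$. By elementarity we can take $u\in X$. The tails $u$ and $q\setminus\kappa$ have the same support, and the large sets of $u$ give a test in $X$. Choose $s\in H$ which extends $r\cat(q\setminus\kappa)$ and forces that all pairs in $\Gamma(q)$ pass this test. By induction on $\alpha>\kappa$, $s\res\alpha$ forces that $u(\alpha)$ has the same stem as $q(\alpha)$ and that $s(\alpha)\ge u(\alpha)$. So $s\ge r\cat u$. Thus $r\cat u\in E\cap X\cap H$ and $\Gamma(r\cat u)=\Gamma(q)$. Corollary \ref{criterion} now applies, and describes $k$.
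\end{proof}

We return to arbitrary $\Delta$. A \emph{frame} is a pair $(b,q)$ such that $\kappa,q\in X_b$, $q\in H$, and all pairs in $\Gamma(q)$ are $X_b$-typical. Its \emph{hull} is $Y=Y(X_b,\Gamma(q))$. By Lemma \ref{hull}, the collapse of $Y$ is obtained from $V$ by one ultrapower followed by an iteration by normal measures. The frame \emph{covers} $Z\subseteq M$ if $Z\subseteq Y$ and $(Z\cap j(\Delta))\setminus\kappa\subseteq\supp(q)$.

\begin{thm}\label{local}
Every subset of $M$ in $V[G]$ of size at most $\kappa$ is covered by a frame.
\end{thm}

\begin{proof}
By the closure of $M[H]$, we can write the set as $\{\tau_\xi^H:\xi<\kappa\}$, where $\langle\tau_\xi:\xi<\kappa\rangle\in M$ is a sequence of names for members of $M$. Let $D_\xi$ be the set of conditions which decide $\tau_\xi$, and have its value in their support if that value belongs to $j(\Delta)$. By Theorem \ref{strong} and Lemma \ref{reduce}, some $q_0\in H$ reduces every $D_\xi^*$ at $\kappa$. Apply Lemma \ref{finite} to $q_0$ and a hull containing $\kappa$, $q_0$ and the sequence of names. This gives a frame $(b,q)$ with $\supp(q)=\supp(q_0)$ and $\Gamma(q_0)\setminus\Gamma(q)\subseteq X_b$.

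For each $\xi$ there is $r\in G$ such that $r\cat(q_0\setminus\kappa)\in D_\xi^*\cap H\cap X_b$. By Lemmas \ref{hull}(2) and \ref{capture}, the hull of the frame contains a member of $D_\xi\cap H$ whose support is contained in $\kappa\cup\supp(q)$.
\end{proof}

The hull of a frame need not be all of $M$. Nevertheless, the frames suffice to compute $j\res V$ in $V$.

\begin{thm}\label{amenable}
Suppose that a final segment of $\cU$ belongs to $V$. Then $j\res x\in V$ for every $x\in V$, and $M\subseteq V$.
\end{thm}

Assume the hypothesis of the theorem. Then $U_\alpha$, for $\alpha>\kappa$, belongs to every hull containing $\alpha$. So the iteration associated with a frame is complete along the preimage of $\supp(q)\setminus\kappa$, and its measures are given by the images of a sequence in $V$. It is therefore \emph{definable in $V$}, together with its threads. Write $i\colon V\to N$ for the resulting embedding and $\pi\colon N\to Y$ for the inverse collapse, so that $\pi\circ i=j\res V$. For $\alpha\in Y\cap\supp(q)\setminus\kappa$, the map $\pi$ sends the thread of $\pi^{-1}(\alpha)$ onto $\{\nu:(\alpha,\nu)\in\Gamma(q)\}$.

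Call a set \emph{small} if it has size less than $\kappa$.

\begin{claim}\label{transfer}
Let $(b,q)$ be a frame and let $\bar\tau\in V$ be a small set of ordinals. There is a small $Z\subseteq M$ such that, for every frame $(b',q')$ which covers $Z$, with associated $i',\pi',Y'$, we have $\pi[\bar\tau]\subseteq Y'$ and $(\pi')^{-1}[\pi[\bar\tau]]\in V$.
\end{claim}

\begin{proof}
Let $\bar b=\pi^{-1}(b)$. For a critical point $\mu$, let $\mu^\infty\in N$ be the ordinal to whose thread it belongs, and let $n(\mu)$ be its position in that thread. Working in $V$, choose a small set $K$ of critical points with two properties:
\begin{itemize}
\item every member of $\bar\tau$ is $i(f)(\bar b,s)$ for some $f\in V$ and $s\in K^{<\omega}$;
\item for $\mu\in K$, $\mu^\infty=i(f_\mu)(\bar b,s_\mu)$ for some $f_\mu\in V$ and $s_\mu\in(K\cap\mu)^{<\omega}$.
\end{itemize}
Put $Z=\{b\}\cup\pi[K]\cup\{\pi(\mu^\infty):\mu\in K\}$. Given $(b',q')$, let $\rho=(\pi')^{-1}\circ\pi$. Then
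$$\rho(i(f)(\bar b,s))=i'(f)(\rho(\bar b),\rho(s))\qquad(f\in V,\ s\in K^{<\omega}).$$
So it suffices to compute $\rho\res K$ in $V$.

We do this by recursion on $\mu\in K$. The displayed formula gives $\rho(\mu^\infty)$ from earlier values. The ordinal $\pi(\mu^\infty)$ belongs to the supports of both $q$ and $q'$. These conditions lie in $H$, so $\Gamma(q)$ and $\Gamma(q')$ agree at all but finitely many common coordinates, and differ by finitely many pairs at the others. Thus, except on finitely many threads, $\rho(\mu)$ is the point in position $n(\mu)$ of the thread of $\rho(\mu^\infty)$ in the second iteration. On each exceptional thread the same rule holds with a fixed shift of the position, apart from finitely many points. The recursion therefore needs only finitely many additional parameters, and can be carried out in $V$.
\end{proof}

The alternating chain in the next proof is modeled on an argument of Hamkins \cite{Approx}.

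\begin{claim}\label{key}
For every small set of ordinals $\sigma_0\in V$ there is a frame such that $\sigma_0\subseteq Y$ and $\pi^{-1}\res\sigma_0\in V$.
\end{claim}

\begin{proof}
By Theorem \ref{approx} and the regularity of $\kappa$, the union of an increasing $\kappa$-sequence of sets from $V$ belongs to $V$.

We define a sequence of length $\kappa$ in $V[G]$. Given a small set of ordinals $\sigma_\xi\in V$, choose a frame which covers it, with inverse collapse $\pi_\xi$. By Corollary \ref{cover}, there is a small set of ordinals $\bar\tau_\xi\in V$ such that $\sigma_\xi\subseteq\tau_\xi=\pi_\xi[\bar\tau_\xi]$. Let $Z_\xi$ be given by Claim \ref{transfer}. For $\xi>0$, choose $\sigma_\xi\in V$ to include $\bigcup_{\zeta<\xi}\tau_\zeta$.

The set $\tau=\bigcup_\xi\sigma_\xi=\bigcup_\xi\tau_\xi$ belongs to $V$. By Theorem \ref{local}, a single frame covers $\bigcup_\xi Z_\xi$. For its inverse collapse $\pi$, each $\pi^{-1}[\tau_\xi]$ belongs to $V$, and hence so does their increasing union $\pi^{-1}[\tau]$. Now $\pi^{-1}\res\tau$ is the order isomorphism between two sets of ordinals in $V$.
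\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
Fix an ordinal $\theta$, and let
$$R=\{(\beta,A):A\in\mathcal P(\theta)\cap V,\ \beta\in j(A)\}.$$
Given a small $\sigma\in V$, apply Claim \ref{key} to the set of ordinals occurring as first coordinates in $\sigma$. For these $\beta$, we have $\beta\in j(A)$ if and only if $\pi^{-1}(\beta)\in i(A)$. So $R\cap\sigma\in V$. By Theorem \ref{approx}, $R\in V$, that is, $j\res\mathcal P(\theta)^V\in V$. Coding transitive sets by sets of ordinals gives $j\res x\in V$ for all $x\in V$. Finally, $M=\bigcup_\theta j(V_\theta)\subseteq V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We may assume that $W$ lives on an ordinal $\theta\ge|P|$. Every member of $M$ is the value of a name in $X_{[\id]_W}$, and such a name has at most $j(\theta)$ possible values. So every member of $M$ is $j(f)([\id]_W,\beta)$ for some $f\in V$ and $\beta<j(\theta)$. Thus $j\res V$ is the ultrapower by its derived extender of length $j(\theta)$. This extender belongs to $V$ by Theorem \ref{amenable}.
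\end{proof}

\section{A Restriction with Too Many Generators}

This section proves Theorem \ref{counter}. We use a master condition to gain control over an interval in which $\Delta$ is stationary, and then code generators into the stems there. The coding idea is taken from the Easton support construction of \cite{Easton}. The resulting ultrafilter will have the following property:
\begin{quote}
$(\ddagger)$ There is a successor cardinal $\theta$ of $M$ such that $X_b\cap\theta$ is bounded in $\theta$ for every $b\in M$.
\end{quote}
We shall twice use a simple observation. If $\eta<\theta$ both belong to $X$ and $\theta$ is regular in $M$, then
\begin{equation}\label{sup}
\sup(X(\eta)\cap\theta)=\sup(X\cap\theta).
\end{equation}
Indeed, for $f\in X$, the supremum of $f[\eta^{<\omega}]\cap\theta$ belongs to $X\cap\theta$.

\begin{lemma}\label{obstruct}
If $j\res V=k\circ j_U$, where $U\in V$ is an ultrafilter and $k$ is an iteration by normal measures, then $(\ddagger)$ fails.
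\end{lemma}

\begin{proof}
Let $\theta=(\eta^+)^M$ and $b=\langle k([\id]_U),\eta\rangle$. Each ordinal $\beta$ is generated by the range of $k$ and the critical points which are at most $\beta$. The critical points are inaccessible in $M$. Hence $\theta\subseteq X_b(\eta+1)$, and by (\ref{sup}), $X_b\cap\theta$ is cofinal in $\theta$.
\end{proof}

Assume the hypotheses of Theorem \ref{counter}, and let $i\colon V\to N$ be a $\kappa^+$-supercompactness embedding. Then $\kappa\in i(\Delta)$. So $\Delta$ is stationary in $\kappa$, and hence in unboundedly many inaccessibles below $\kappa$. For $\xi<\kappa$, let $\ell(\xi)$ be the least inaccessible above $\xi$ in which $\Delta$ is stationary. By its minimality it is not measurable. Put $\lambda=i(\ell)(\kappa)$.

For $r\in P$, we have $i(r)\res\kappa=r$ and $\kappa\notin\supp(i(r))$. If $r'\ge r$, then $i(r')$ is a direct extension of $i(r)$ above $\kappa$. So the conditions $i(r)\res(\kappa,\lambda)$, $r\in G$, form a $\le^*$-directed family of size at most $\kappa^+$. Since $i\res P\in N$, we can take a name for an upper bound. This gives $m\in i(P)_\lambda$, with support in $(\kappa,\lambda)$, such that
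$$r\cat m\ge i(r)\res\lambda\qquad\text{for all }r\in P.$$

Let $a=\langle\kappa,m\rangle\in i(V_\kappa)$. For $\beta<\kappa^{++}$, put $Z_\beta=\{i(f)(a,\beta):f\in V\}\prec N$. Each $Z_\beta$ includes $V_{\kappa+1}$, and therefore $\kappa^+$, and it has only $\kappa^+$ members of rank below $i(\kappa)$. So $Z_\beta\cap\kappa^{++}$ is an ordinal between $\beta$ and $\kappa^{++}$, and the $Z_\beta$ increase with $\beta$. Choose $\delta<\kappa^{++}$ of cofinality $\kappa^+$ such that $Z_\beta\cap\kappa^{++}<\delta$ for all $\beta<\delta$. Put $Z=\bigcup_{\beta<\delta}Z_\beta$. Each $Z_\beta$ is closed under $\kappa$-sequences in $V$, and hence so is $Z$.

\begin{lemma}\label{sequence}
In $V$ there is a $\le^*$-increasing sequence $\langle u_\xi:\xi<\kappa^+\rangle$ of conditions in $Z\cap i(P)_\lambda$, with supports in $(\kappa,\lambda)$ and $u_0=m$, such that:
\begin{enumerate}
\item every $\le^*$-dense open subset of $i(P)_\lambda$ in $Z$ is reduced at $\kappa+1$ by some $u_\xi$;
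\item for every $\beta<\delta$, some $u_\xi$ has the stem $\langle\beta\rangle$ at a coordinate $\alpha_\beta\in Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\kappa^+$ requirements, and limit steps are handled by the closure of $Z$. Lemma \ref{reduce} takes care of (1). For (2), let $i(f)(a,\beta')$ be the current condition. Take the union of the supports of all conditions in $i(P)_\lambda$ of the form $i(f)(a,\gamma)$, $\gamma<\kappa^{++}$. This union belongs to $Z_0$ and is nonstationary in $\lambda$. Since $i(\Delta)$ is stationary in $\lambda$, some $\alpha_\beta\in Z_0\cap i(\Delta)\cap(\kappa,\lambda)$ lies outside it. Putting the stem $\langle\beta\rangle$ at $\alpha_\beta$ is a direct extension.
\end{proof}

In $V[G]$, let $F\subseteq Z$ consist of the conditions
$$r\cat\langle\emptyset,\dot A\rangle\cat u_\xi\cat(i(r)\setminus\lambda),$$
where $r\in G$, $\xi<\kappa^+$, and $\dot A\in Z$ names a large set at the coordinate $\kappa$. Such a condition extends $i(r)$, by the choice of $m$. Any two members of $F$ have a common extension in $F$, which is direct at all coordinates from $\kappa$ on.

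\begin{lemma}\label{meets}
$F$ meets every $\le^*$-dense open $E\subseteq i(P)$ in $Z$.
\end{lemma}

\begin{proof}
Write $E=i(f)(x)$ with $x\in V^N_{\lambda+\omega}$, where all values of $f$ are $\le^*$-dense open. By Lemmas \ref{fusion} and \ref{reduce}, there is $p\in G$ which, for club many $\xi$, reduces at $\ell(\xi)+1$ all the sets $f(y)$ with $y\in V_{\ell(\xi)+\omega}$. So $i(p)$ reduces $E$ at $\lambda$. The set
$$E'=\{s\in i(P)_\lambda:s\cat(i(p)\setminus\lambda)\in E\}\in Z$$
is therefore $\le^*$-dense open above every extension of $i(p)\res\lambda$. By Lemma \ref{sequence}(1), there is $\xi$ such that, for densely many $r\ge p$, we have $r\cat\langle\emptyset,\dot A\rangle\cat u_\xi\in E'$ for some $\dot A$. Choose such an $r\in G$ and, by elementarity, $\dot A\in Z$. The corresponding member of $F$ lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For a name $\dot B$ for a subset of $V_\kappa$, put $\dot B^G\in W$ if some member of $F$ forces $a\in i(\dot B)$. This is a well defined filter, since $F$ is directed and contains an extension of $i(r)$ for each $r\in G$.

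Let $\dot g$ name a function from $V_\kappa$ to an ordinal below $\kappa$. The conditions $q$ such that $q\res\kappa$ forces that $q\setminus\kappa$ decides $i(\dot g)(a)$ form a $\le^*$-dense open set. Take a member of $F$ in this set and strengthen its part in $G$. We obtain a member of $F$ which decides $i(\dot g)(a)$. So $W$ is a $\kappa$-complete ultrafilter on $V_\kappa$, a set of size $\kappa$. It is nonprincipal because $\kappa$ is a component of $a$. Let $j=j_W$. By Lemma \ref{obstruct}, it remains to prove $(\ddagger)$.

For $\beta<\delta$, write $\alpha_\beta=i(g_\beta)(a)$, and let $d_\beta(y)$ be the first Prikry point of $g_\beta(y)$ in $V[G]$. Some member of $F$ forces $i(\dot d_\beta)(a)=\beta$. Hence, by \L o\'s's theorem,
$$h(i(f)(a,\beta))=[y\mapsto f(y,d_\beta(y))]_W$$
defines an elementary map $h\colon Z\to M$ with $h\circ i=j\res V$ and $h(a)=[\id]_W$. Every member of $F$ forces itself into the generic filter, so $h[F]\subseteq H$.

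Let $q\in F$. We claim that every pair in $\Gamma(h(q))$ passes every test in $h[Z]$. Given the preimage in $Z$ of such a test, Lemma \ref{meets} provides $q'\ge q$ in $F$ whose large sets on $\supp(q)$ are contained in its entries. The condition $q'$ is a direct extension of $q$ outside a finite subset of $\kappa$, and $h$ fixes that subset. Since $h(q')\in H$, the claim follows.

Put $\theta=h(\kappa^{++})$, the double successor of $h(\kappa)$ in $M$, and fix $b\in M$. Then $b=h(\tau)^H$ for a name $\tau\in Z_0$ for a member of $N$. Let $D$ be the set of conditions deciding $\tau$. By Theorem \ref{strong} and Lemma \ref{meets}, there is $q\in F\cap D^*$. Choose $\beta<\delta$ with $q\in Z_\beta$, and let
$$X=h[Z_\beta]=X_{\langle h(a),h(\beta)\rangle},\qquad Y=Y(X,\Gamma(h(q)))=X(I).$$
By Lemmas \ref{hull}(2) and \ref{capture}, $b\in Y$, and hence $X_b\subseteq Y$. The members of $I$ are inaccessible in $M$, so Lemma \ref{hull}(1) gives
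$$X_b\cap\theta\subseteq X(I\cap\theta)\subseteq X(h(\kappa)+1).$$
Let $\beta'=Z_\beta\cap\kappa^{++}$. Then $\beta'<\delta$, so $\beta'\in Z$. By (\ref{sup}),
$$\sup(X_b\cap\theta)\le\sup(X\cap\theta)\le h(\beta')<\theta.$$
This proves $(\ddagger)$.
\end{proof}

We close with the case which the results above leave open.

\begin{question}
Suppose that no final segment of $\cU$ belongs to $V$, and that $\Delta$ is stationary in some inaccessible $\lambda\le\kappa$. If $W\in V[G]$ is a $\kappa$-complete ultrafilter which is not normal, must $j_W\res V$ be an ultrapower by an extender of $V$ followed by an iteration by normal measures?
\end{question}

\end{document}
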